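\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\def\st{\mathrm{st}}
\def\poly{\mathrm{poly}}
\def\Res{\mathop{\mathrm{Res}}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\newcommand{\vc}[2]{\langle #1\rangle_{#2}}

\title{Counting crossing-free spanning trees of planar point sets\\ is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that it is \#P-complete to count the crossing-free straight-line
spanning trees of a set of points in the plane, even if no three of the
points are collinear.

The reduction uses clouds of points whose sizes depend on a prime $p$, in the
manner of the hardness proofs of Ge and \v{S}tefankovi\v{c} for their rank
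polynomial. We show that, modulo suitable primes $p$, a cloud of $p\pm k$
points in convex position has a rational weight that does not depend on $p$.
This gives us clouds of positive and of negative size. An edge that keeps two
such clouds apart increases the weight of a tree exponentially in $k$, and
hence we can prescribe edges of the tree although the input consists of points
only.
\end{abstract}

\section{Introduction}

Crossing-free graphs on planar point sets are a classical subject of
enumeration (see, e.\,g.,~\cite{FN99,Wet17} and the references there). Spanning
trees have a special place among them, because without the geometric constraint
they are counted by a determinant.

\begin{definition}
A finite set $P$ of points in the plane is in \emph{general position} if no
three of its points are collinear. For such $P$ we let $\st(P)$ be the number of
trees with vertex set $P$ in which no two edges, drawn as segments, cross.
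\end{definition}

\noindent\textsc{\#Plane Spanning Trees} (\#{\sc PST})

Instance: a finite set $P\subseteq\Q^2$ in general position (coordinates are given in binary).

Output: $\st(P)$.
\vskip 0.2cm

For points in convex position $\st(P)$ is given by a product
formula~\cite{FN99}. For general $P$ the trees can be listed in polynomial time
per tree~\cite{AF96}. Wettstein~\cite{Wet17} gave a faster exponential-time
counting algorithm, and Marx and Miltzow~\cite{MM16} brought the running time
down to $|P|^{O(\sqrt{|P|})}$. They also pointed out the absence of lower bounds.

The closest hardness results allow the input to restrict the edges. It is
NP-hard to decide whether a \emph{given} geometric graph has a crossing-free
spanning tree~\cite{JW93}. Eppstein~\cite{Epp20} proved that counting
triangulations of a polygon with holes is \#P-complete, and listed spanning trees
among the non-crossing structures whose counting complexity was undetermined.
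A counting problem of a different kind on point sets, that of peeling
sequences, was recently settled in~\cite{ASS26}.

In Section~\ref{sec:main} we determine the complexity of \#{\sc PST}.

\begin{theorem}\label{thm:main}
\#{\sc PST} is \#P-complete under polynomial-time Turing reductions.
\end{theorem}

Our method comes from the hardness proofs of Ge and
\v{S}tefankovi\v{c}~\cite{GS12}. They attach to a graph gadgets (in one
reduction, clouds of vertices) whose sizes are tuned to a prime $p$. For a set of
primes of positive density the gadgets impose, modulo $p$, a constraint that the
problem itself cannot express, and the Chinese remainder theorem then recovers
an exact count. (Earlier reductions that work one prime at a time
include~\cite{Val79,BW91}.)

The constraint we need is ``the tree contains the segment $e$''. We lay a flat
convex chain across $e$, with $p+k$ points on one side of $e$ and $p-k$ points on
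the other. In Section~\ref{sec:gf} we find the generating functions of such
chains. In Section~\ref{sec:neg} we show that, modulo $p$, a piece of the chain
with $ip+j$ points contributes a rational number that is independent of $p$. This
number grows exponentially both for $j\to\infty$ and for $j\to-\infty$. If $e$
is present, then there are two pieces, with $j=k$ and $j=-k$. If $e$ is absent, then
there is one piece, with $j=0$. In contrast to~\cite{GS12}, the unwanted
terms need not vanish modulo $p$. They become negligible in absolute value after
the Chinese remainder theorem has been applied.

\begin{remark}
We use the primes that split completely in one fixed number field, so no
unproved hypothesis on primes is needed.
\end{remark}

Throughout, $\poly(\cdot)$ stands for a polynomial with absolute constants as
coefficients, not necessarily the same at each occurrence.

\section{Forests on a convex chain}\label{sec:gf}

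Consider $N$ points on a very flat convex arc, with some distant points on both
sides of it. The chords of the arc lie on one side, which we call upper. The
following definition records the resulting crossings.

\begin{definition}\label{def:cloud}
Take \emph{points} $1,\dots,N$, an ordered list of $a\geq 1$ \emph{lower
terminals}, and an ordered list of $b\geq 1$ \emph{upper terminals}. A
\emph{chord} joins two points, and a \emph{lower (upper) edge} joins a point to a
lower (upper) terminal. The following pairs \emph{cross}:
\begin{itemize}
\item chords $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$;
\item a chord and an upper edge whose point is strictly between the ends of the chord;
\item two lower edges, or two upper edges, whose points and whose terminals are in
strictly opposite orders.
\end{itemize}
A \emph{chain forest} is an acyclic set of chords, lower edges and upper edges,
without crossings, in which every point is connected to a terminal. For a
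partition $\pi$ of the terminals let $G_\pi(z)$ be the generating function, by
$N\geq 0$, of the chain forests whose components induce $\pi$. If all parts of $\pi$ are
singletons we write $G_{a,b}$ for $G_\pi$.
\end{definition}

We are going to express $G_\pi$ in a new variable $y$. Let
\begin{gather*}
D=1-2y-3y^2+2y^3,\qquad Q=1-9y+25y^2-19y^3-12y^4+6y^5,\\
M=(1-y)(1-3y)DQ,\qquad u=y(1-y)^2,\qquad
\theta=u\frac{d}{du}=\frac{y(1-y)}{1-3y}\,\frac{d}{dy},
\end{gather*}
and let
\begin{equation}\label{eq:param}
R=\frac{y(1-y)(1-2y)}{1-3y},\qquad F=1+R=\frac{D}{1-3y},\qquad
z=\frac{u}{F}=\frac{y(1-y)^2(1-3y)}{D}.
\end{equation}
Since $z\in y+y^2\Z[[y]]$, we have $\Z[[z]]=\Z[[y]]$. Differentiation gives
\begin{equation}\label{eq:der}
R=\theta\big(y(1-y)\big),\qquad \frac{dz}{dy}=\frac{(1-y)Q}{D^2},\qquad
F-\theta F=\frac{Q}{(1-3y)^3}.
\end{equation}

\begin{lemma}\label{lem:rational}
If $a+b\leq n$, then $G_\pi=A(y)/M(y)^h$, where $A\in\Z[y]$, both $h$ and
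$\deg A$ are $O(n^2)$, and the coefficients of $A$ have $\poly(n)$ bits.
\end{lemma}

\begin{proof}
We begin with trees that consist of chords only (cf.~\cite{FN99}). A point of
such a tree is \emph{exposed} if it is not strictly between the ends of a chord.
The exposed points cut the tree into \emph{arches}, that is, trees containing the
chord from their first to their last point. Removing this chord from an arch
leaves two trees on complementary intervals. Thus the generating function $Y(u)$ of
arches, by edges, satisfies $Y=u/(1-Y)^2$, and so $Y=y$. It follows that trees
with a weakly increasing list of $e$ exposed points have, by points, the
generating function
$$
T_e=u(1-y)^{-e-1}.
$$
In particular $\theta T_0=R$ and $T_1=y$.

Now take a chain forest. The components formed by its chords (isolated points
included) will be called \emph{blocks}. A block with $m$ points has $m-1$
\emph{gaps} between consecutive points, and each gap is a union of blocks. A block
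is \emph{outer} if it lies in no gap. Upper edges can end only at exposed points of
outer blocks.

The lower edges are ordered from left to right, and so are the upper edges. A
block is \emph{ordinary} if it has exactly one edge to a terminal, and this
terminal is also the terminal of the preceding edge on the same side (or is the
first terminal of that side, if there is no preceding edge). The other blocks are
\emph{special}. Special blocks have at most $3n$ edges to terminals. Indeed, by acyclicity
at most $2n$ edges belong to blocks with two or more such edges, and the terminal
changes at most $n$ times.

The \emph{pattern} of the forest lists these edges in their order on each side,
with their terminals and their partition into blocks. The pattern determines
$\pi$. Given the pattern, the terminal of an ordinary block is determined by the
side and the position of its edge, and ordinary blocks cannot close a cycle. We
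fix a pattern and count the arrangements of blocks that realize it.

Lower edges of special blocks will be called \emph{marks}. A \emph{word} $W$ is a
sequence of marks with a partition into blocks; $|W|$ is its length. Let $H_W$ be
the generating function of arrangements without upper edges whose marks form $W$.
For the empty word every block has one distinguished point. Removing the block of
the first point gives $H_\emptyset=1+R$, where $R$ is viewed as a series in $u$ and
evaluated at $zH_\emptyset$. By~\eqref{eq:param}, $H_\emptyset=F$.

Consider an outer block with $e$ upper edges. Prescribe its own marks, the words
$W_1,\dots,W_t$ in those of its gaps that contain marks, and the order of all
these items (own marks and gaps); let $d$ be their number. If the block has $m\geq 1$ points, the
items can be placed in $(m-t)(m-t+1)\cdots(m-t+d-1)/d!$ ways. An ordinary block
with a lower edge has $m$ further choices for that edge. Hence the block, with
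the contents of its gaps, has the generating function
\begin{equation}\label{eq:block}
F^{-1-t}\cdot\big(\varphi(\theta)T_e\big)\cdot H_{W_1}\cdots H_{W_t},
\end{equation}
where $\varphi$ is a polynomial of degree at most $d+1$.

Let $W$ be non-empty. Listing the outer blocks that carry or enclose a mark, we
write $H_W$ as a finite sum of products $FX_1F\cdots X_lF$, with each $X_i$ of the
form~\eqref{eq:block}. Only one product involves $H_W$ itself, namely the one in
which all marks lie in one gap of an ordinary block. It equals
$(\theta(\theta-1)T_0)H_W=(\theta R-R)H_W$. Since $1-\theta R+R=F-\theta F$,
the other products add up to $H_WQ/(1-3y)^3$.

By induction $H_W\in\Q[y,1/M]$. Define the \emph{order} of a rational function as
the largest order of its poles, including the pole at infinity. In our
expression for $H_W$, every product consists of factors of total order at most
$C|W|$ (for a constant $C$) and of factors $H_{W_i}$ for disjoint proper subwords.
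As $\sum|W_i|^2\leq|W|(|W|-1)$, the order of $H_W$ is at most $C|W|^2$.

Finally we allow upper edges. A stretch of ordinary outer blocks that enclose no
marks now has the generating function $1/(1-R/F-y/F)=F/(1-y)$. Such stretches
alternate with at most $3n$ other outer blocks, each counted
by~\eqref{eq:block}. Summing over all choices, we see that $G_\pi$ belongs to
$\Q[y,1/M]$ and has order $O(n^2)$. This bounds $h$ and $\deg A$. The polynomial
$A=M^hG_\pi$ is determined by the first $\deg A+1$ coefficients of $G_\pi(z)$. The
$N$-th of these is an integer between $0$ and $2^{(N+n)^2}$, which gives the
remaining assertions.
\end{proof}

We need to know where the poles are. The polynomial $D$ has one root in each of
$(-1,-1/2)$, $(1/3,1)$ and $(1,2)$. The polynomial $Q$ changes sign in each of
$(-1.6842,-1.6841)$, $(0.2222,0.2223)$ and $(2.6764,2.6765)$. Its other two roots
are obtained from the sum $2$ and the product $-1/6$ of all five roots. The
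rounded values are
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\mbox{root $c$ of $Q$} & -1.684 & 0.222 & 2.676 & 0.393\pm 0.110\sqrt{-1}\\ \hline
z(c) & 5.363 & 0.104 & -4.229 & \mbox{modulus }0.146
\end{array}
\end{equation}
Thus the set $\mathcal{S}$ of roots of $yM$ consists of eleven simple roots. Let
$y_\alpha\approx 0.222$ and $y_\beta\approx-1.684$ be the two indicated roots of $Q$, and put
$$
\alpha=z(y_\alpha)\approx 0.104,\qquad \beta=z(y_\beta)\approx 5.363.
$$
The other three roots of $Q$ satisfy $\alpha<|z(c)|<\beta$.

\begin{lemma}\label{lem:odd}
Let $c\in\{y_\alpha,y_\beta\}$ and let $t$ be a local coordinate at $y=c$ with
$z-z(c)=t^2$. For all $a,b\geq 1$, the function $G_{a,b}$ is not even in $t$.
\end{lemma}

\begin{proof}
In the forests counted by $G_{a,b}$ every block has exactly one edge to a terminal.
If there are $r$ lower and $s$ upper edges, the terminals can be assigned in
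$\binom{r+a-1}{r}\binom{s+b-1}{s}$ ways. Give each lower edge the weight $\xi$.
This replaces $F$ by $F_\xi=1+\xi R$, where now $u=zF_\xi$, that is,
$$
\xi=\xi(y,z)=\frac{u(y)/z-1}{R(y)}.
$$
Before terminals are assigned, the arrangements with $s$ upper edges are counted by
$F_\xi^{s+1}(y/F_\xi)^s$. Summing over $s$ with the weights $\binom{s+b-1}{s}$ gives
$F_\xi(1-y)^{-b}=g(y)/z$, where $g=y(1-y)^{2-b}$. Hence
\begin{equation}\label{eq:gab}
G_{a,b}=\frac{1}{(a-1)!\,z}\,
\partial_\xi^{\,a-1}\big(\xi^{a-1}g(y)\big)\Big|_{\xi=1},
\end{equation}
where $z$ is held fixed. We have $g'=(1-y)^{1-b}(1-(3-b)y)$, so $g'(c)\neq 0$.
For $a=1$ we get $dG_{1,b}/dy\neq0$ at $c$, as required.

Let $a\geq 2$. At fixed $z$ we have $\partial_\xi=\xi_y^{-1}\partial_y$, and so
$\partial_\xi^m g=B_m/\xi_y^{2m-1}$, where $B_1=g'$ and
$B_{m+1}=\xi_y\partial_yB_m-(2m-1)\xi_{yy}B_m$. Differentiating
$\xi(y,z(y))=1$ gives $\xi_y=-\xi_z z'(y)$. Here $\xi_z=-u/(z^2R)$ is finite and
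non-zero at $c$, and $z'$ has a simple zero at $c$. Thus, along $z=z(y)$, the function
$\xi_y$ has a simple zero at $c$, and $\xi_{yy}=-\xi_zz''\neq0$ at $c$. Consequently no $B_m$
vanishes at $c$. By~\eqref{eq:gab}, $G_{a,b}$ has a pole of odd order $2a-3$.
\end{proof}

\section{Clouds of negative size}\label{sec:neg}

For $G=G_\pi$ and integers $i\geq1$ and $j$ define
\begin{equation}\label{eq:virtual}
\vc{G}{i,j}=\sum_{c\in\mathcal{S}}\kappa_c(i)\,r_c(j),\qquad
\kappa_c(i)=\Res_{y=0}\frac{z^{-i}\,dy}{y-c},\qquad
r_c(j)=\Res_{y=c}\frac{G\,dz}{z^{j+1}}.
\end{equation}
Let $K$ be the splitting field of $M$. Fix a positive multiple $\Delta$ of $36$
(the leading coefficient of $M$) such that $\Delta c$ and $\Delta/(c-c')$ are
algebraic integers for all distinct $c,c'\in\mathcal{S}$. We call a prime $p$
\emph{good} if $p\nmid\Delta$ and $M$ is a product of linear factors modulo $p$.
By Chebotarev's theorem (see, e.\,g.,~\cite{SL96}) the good primes have natural
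density $1/[K:\Q]$ among all primes.

The next lemma says that $\vc{G}{i,j}$ is the weight of a chain of $ip+j$ points.
Its proof is the computation of the Cartier operator on the projective line
(see~\cite{Bri17} for the role of this operator in the study of algebraic series
modulo $p$).

\begin{lemma}\label{lem:cong}
Let $G=G_\pi$, where $a+b\leq n$. Then $\vc{G}{i,j}$ is a rational number whose
denominator divides $\Delta^{\poly(n,i,|j|)}$. For every good prime
$p>\poly(n,|j|)$,
$$
[z^{ip+j}]\,G\equiv\vc{G}{i,j}\mod p.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rational}, \eqref{eq:param} and~\eqref{eq:der} we can write
$Gz^{-j-1}dz=f(y)\,dy$ with $f=B/(yM)^e$, where $B\in\Z[y]$ and
$e,\deg B=O(n^2+|j|)$. The coefficients of the partial fraction expansion of $f$
become algebraic integers after multiplication by $\Delta^{O(e+\deg B)}$. Also
$\Delta^i\kappa_c(i)$ is an algebraic integer. The Galois group of $K$ permutes
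the terms of~\eqref{eq:virtual}, so the first assertion follows.

Let $p>\max\{e,\deg B+1\}$ be good, and reduce modulo a prime ideal of $K$ above
$p$. By a change of variable,
$$
[z^{ip+j}]\,G=\Res_{y=0}z(y)^{-ip}f(y)\,dy\equiv\Res_{y=0}z(y^p)^{-i}f(y)\,dy.
$$
All terms of the partial fraction expansion of $f$, except for the terms
$r_c(j)/(y-c)$, are derivatives in characteristic $p$. They remain derivatives after
multiplication by $z(y^p)^{-i}$, and thus contribute nothing. Every
$c\in\mathcal{S}$ reduces to an element of $\F_p$, and hence
$$
\frac{1}{y-c}\equiv\frac{(y-c)^{p-1}}{y^p-c}.
$$
Only the monomial $y^{p-1}$ of the numerator contributes to the residue. Its
contribution is the coefficient of $Y^{-1}$ in $z(Y)^{-i}/(Y-c)$, which is
$\kappa_c(i)$.
\end{proof}

Now we estimate the absolute value of $\vc{G}{i,j}$. Let
$$
\lambda(j)=\max\{\alpha^{-j},\beta^{-j}\}.
$$
Thus $\lambda(j)=(1/\alpha)^j$ for $j\geq0$ and $\lambda(j)=\beta^{|j|}$ for $j\leq 0$.

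\begin{lemma}\label{lem:upper}
Let $G=G_\pi$, where $a+b\leq n$. Then
$|\vc{G}{i,j}|\leq 2^{O(i)}(|j|+2)^{\poly(n)}\lambda(j)$.
\end{lemma}

\begin{proof}
Cauchy's estimate gives $|\kappa_c(i)|\leq2^{O(i)}$. Let $J=|j|+2$. We write
$r_c(j)$ as an integral over the following contour:
\begin{itemize}
\item if $z(c)=0$, the boundary of the component of $\{|z|<\alpha(1-1/J)\}$ containing $c$;
\item if $z(c)=\infty$, the boundary of the component of $\{|z|>\beta(1+1/J)\}$ containing $c$;
\item if $Q(c)=0$, the circle around $c$ whose radius is a small constant divided by $J$.
\end{itemize}
By~\eqref{eq:table}, all finite non-zero critical values of $z$ have modulus in
$[\alpha,\beta]$. Hence in the first two cases the component contains only one zero
or pole of $z$, and no root of $Q$. So each contour encloses only the pole $c$.

The map $z$ is Lipschitz in the spherical metric, and thus each contour is at
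spherical distance $\Omega(1/J)$ from $\mathcal{S}\cup\{\infty\}$. On the contour
we have $|G|\leq J^{\poly(n)}$ by Lemma~\ref{lem:rational}, and
$|z^{-j}|=O(\lambda(j))$. The integral of $|dz/z|$ is $O(1)$.
\end{proof}

For the functions $G_{a,b}$ the exponential rate in Lemma~\ref{lem:upper} is attained.

\begin{lemma}\label{lem:lower}
Fix $a,b\geq1$. In each of the limits $j\to\infty$ and $j\to-\infty$ we have
$\vc{G_{a,b}}{2,j}\sim C|j|^\gamma\lambda(j)$, where $C\neq0$ and $\gamma$ depend
only on $a$, $b$ and the sign of $j$.
\end{lemma}

\begin{proof}
We use the following standard fact~\cite[Theorem~VII.8]{FS09}. If $\rho>0$ is the
only singularity of an algebraic power series on its circle of convergence, then
the $j$-th coefficient is asymptotic to $Cj^\gamma\rho^{-j}$ for some $C\neq0$ and
$\gamma$.

Let $G=G_{a,b}$. From $z^{-2}=y^{-2}(1+6y+19y^2+\cdots)$ we obtain
\begin{equation}\label{eq:kappa}
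\kappa_0(2)=19\qquad\mbox{and}\qquad\kappa_c(2)=-(6c+1)/c^2\quad\mbox{for }c\neq0.
\end{equation}
Consider $U(x)=\sum_{j\geq0}\vc{G}{2,j}x^j$. The points $c\in\mathcal{S}$ contribute as follows.
\begin{itemize}
\item If $z(c)=\infty$, then $r_c(j)=0$ for large $j$.
\item If $Q(c)=0$, then $r_c(j)$ is $z(c)^{-j}$ times a polynomial in $j$. This
contributes a rational function of $x$ with no pole other than $z(c)$.
\item If $z(c)=0$, then $r_c(j)=[x^j]\sum G(y(x))$, where the sum is over the branches
$y(x)$ of the inverse of $z$ with $y(0)=c$.
\end{itemize}
So $U$ is algebraic and, by~\eqref{eq:table}, has no singularity in $|x|\leq\alpha$
except possibly $x=\alpha$.

The function $z$ increases from $0$ to $\alpha$ on $[0,y_\alpha]$ and decreases to
$0$ on $[y_\alpha,1/3]$. Hence the two branches that meet at $x=\alpha$ are those
starting at $0$ and at $1/3$. In the coordinate of Lemma~\ref{lem:odd} they
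correspond to $t$ and $-t$, and all other contributions are even in $t$.
The odd part of $U$ is therefore $\kappa_0(2)-\kappa_{1/3}(2)=46$ times the odd part
of $G$, which is not zero. Thus $\alpha$ is a singularity, and the case
$j\to\infty$ follows.

For $j\to-\infty$ we apply the same argument to $\sum_{j\geq0}\vc{G}{2,-j}x^j$,
with $1/z$ in place of $z$. The four branches now start at the roots of $D$ and at
$y=\infty$; the last one has coefficient $0$, since $\infty\notin\mathcal{S}$. The
only possible singularity in $|x|\leq1/\beta$ is $1/\beta$. Let $c_0\in(-1,-1/2)$ be
the negative root of $D$. The function $z$ decreases from $+\infty$ to $\beta$ on
$(-\infty,y_\beta]$ and increases to $+\infty$ on $[y_\beta,c_0)$. So the branches
that meet at $x=1/\beta$ start at $\infty$ and at $c_0$. By~\eqref{eq:kappa},
$\kappa_{c_0}(2)\neq0$, and by Lemma~\ref{lem:odd} the point $1/\beta$ is a singularity.
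\end{proof}

\section{Exact computation of $\st(P)$ (proof of Theorem~\ref{thm:main})}\label{sec:main}

We pass through a problem without geometry. A \emph{bundle} on a vertex set $V$ is
a formal integer combination of edges. A \emph{system} $\Phi$ is a set $V$ with a
list of $|V|-1$ bundles. A \emph{solution} picks one edge from each bundle so that
the picked edges are distinct and form a spanning tree. The value $\tau(\Phi)$ is
the sum, over all solutions, of the product of the coefficients of the picked edges.

A \emph{fork} is a bundle $xv+xw$, where $x,v,w$ are distinct. The \emph{incidence
graph} of a system has a \emph{link} between each bundle and each vertex that
occurs in it.

\vskip 0.2cm
\noindent\textsc{\#Planar Fork Trees} (\#{\sc PFT})

Instance: a system $\Phi$ of single edges (with coefficient $1$) and forks, with a planar incidence graph.

Output: $\tau(\Phi)$.
\vskip 0.2cm

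The following lemmas are proved in Sections~\ref{sec:forks} and~\ref{sec:points}.

\begin{lemma}\label{lem:forks}
Counting perfect matchings in $3$-regular bipartite graphs is polynomial-time
Turing reducible to \#{\sc PFT}.
\end{lemma}

\begin{lemma}\label{lem:points}
\#{\sc PFT} is polynomial-time Turing reducible to \#{\sc PST}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One can check in polynomial time whether a set of segments is a crossing-free
spanning tree, so \#{\sc PST} is in \#P. Counting perfect matchings in $3$-regular
bipartite graphs is \#P-complete~\cite{DL92}. Now apply Lemmas~\ref{lem:forks}
and~\ref{lem:points}.
\end{proof}

\subsection{Reducing perfect matchings to \#{\sc PFT} (proof of Lemma~\ref{lem:forks})}\label{sec:forks}

We use three replacements. Each adds as many bundles as vertices. The third is a
linear analogue of the crossover made of three XOR gates~\cite{McC81}.

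\begin{claim}\label{clm:gadgets}
Let $a,b,c,d,v,x$ denote distinct vertices.
\begin{enumerate}
\item The value of a system does not change if a bundle $ab+q\,av+q\,bv$ is replaced by a new vertex $x$
and the bundles $xa+xb$ and $xb+q\,xv$.
\item For an integer $q\geq2$, the value does not change if a bundle $xb+q\,xv$ is
replaced by new vertices $x_1,\dots,x_{q-1}$, the fork $xx_1+xv$, and the forks
$x_ix_{i-1}+x_ix_{i+1}$ for $0<i<q$, where $x_0=x$ and $x_q=b$.
\item The value is multiplied by $-4$ if two single edges $ac$ and $bd$ are replaced
by a new vertex $v$ and the bundles $da-2dv-2av$, $ab-2av-2bv$ and $bc-2bv-2cv$.
\end{enumerate}
In each case the new part of the incidence graph can be drawn in a disk with the
old vertices on the boundary (in the cyclic order $a,b,c,d$ in the third case).
\end{claim}

\begin{proof}
In the first case a solution cannot pick $xb$ twice. The other three choices are
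subdivisions of $ab$, $av$ and $bv$, with the correct coefficients.

In the second case, as no edge is picked twice, there is $l\in\{0,\dots,q-1\}$
such that $x_1,\dots,x_l$ pick their left neighbors and the other $x_i$ pick their
right neighbors. With the edge $xv$, all $q$ values of $l$ are possible and the
$x_i$ form pendant paths. With the edge $xx_1$ we must have $l=0$, which gives a
subdivision of $xb$.

For the third case assign a variable $\psi_w$ to each vertex $w$, and set the
variable of one old vertex to $0$. Associate the quadratic form
$(\psi_w-\psi_{w'})^2$ with the edge $ww'$, and extend linearly to bundles. Let
$A_1,\dots,A_m$ be the matrices of the forms of the bundles. Their mixed discriminant
$[t_1\cdots t_m]\det(\sum t_iA_i)$ is multilinear in the $A_i$, and for squares of
linear forms $\ell_1,\dots,\ell_m$ it equals $\det(\ell_1,\dots,\ell_m)^2$. For $m$
edges this is $1$ if they form a spanning tree and $0$ otherwise. So $\tau$ is the
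mixed discriminant.

The three new bundles have the forms $-\ell_1^2,-\ell_2^2,-\ell_3^2$, where
$$
\ell_1=\psi_d+\psi_a-2\psi_v,\qquad\ell_2=\psi_a+\psi_b-2\psi_v,\qquad
\ell_3=\psi_b+\psi_c-2\psi_v.
$$
Expand the other bundles into edges. In each determinant replace $\ell_1$ and
$\ell_3$ by $\ell_1-\ell_2=\psi_d-\psi_b$ and $\ell_3-\ell_2=\psi_c-\psi_a$. Then
$\psi_v$ occurs only in $\ell_2$, and we get the factor $(-1)^3\cdot2^2$.

The first incidence graph is a $4$-cycle with two pendant vertices. For the second,
put $x_0,\dots,x_q$ on a line and the forks, in the order listed, alternately above
and below it. For the third, put the bundles in the triangles $dav$, $abv$ and $bcv$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forks}]
Let the given graph have sides $L$ and $L'$, and let $m$ be its number of perfect
matchings. Our system has a root $r$, the vertices of $L'$, and three vertices
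$v_1,v_2,v_3$ for each $v\in L$. If $w_1,w_2,w_3$ are the neighbors of $v$, we take
the forks $rv_i+rw_i$ for $i=1,2,3$ and the bundle $v_1v_2+v_1v_3+v_2v_3$.

A solution contains exactly two of the edges $rv_i$, since fewer leave some $v_i$
disconnected from $r$, and three create a cycle. The remaining $v_i$ can be attached in two
ways, and its fork picks $rw_i$. Each vertex of $L'$ must be picked exactly once.
Hence the value is $2^{|L|}m$.

Draw the incidence graph with polynomially many crossings, each between two
links. A link at a vertex $x$ can be subdivided without changing the value:
replace $x$ in the bundle by a new vertex $x'$ and add the single edge $xx'$. So we
may assume that each crossing is between two single edges with four distinct
ends, which have no other crossings. Apply the third replacement at each of the $\chi$ crossings, and then the
first replacement to all bundles with three edges. We obtain a system with a planar incidence graph and value
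$(-4)^\chi2^{|L|}m$. Its bundles are single edges, forks, and bundles $xb-2xv$.

For a prime $p\geq5$, change each coefficient $-2$ to $p-2$ and apply the second
replacement. The result is an instance of \#{\sc PFT}, whose value determines $m$
modulo $p$. As $m\leq3^{|L|}$, the first $|L|$ such primes determine $m$.
\end{proof}

\subsection{Reducing \#{\sc PFT} to \#{\sc PST} (proof of Lemma~\ref{lem:points})}\label{sec:points}

Let $\Phi$ be an instance of \#{\sc PFT}. We may assume that its incidence graph is
connected, since otherwise $\tau(\Phi)=0$. We will arrange $\Phi$ in levels, wind
the levels around a triangle, and add the clouds. (Winding a leveled drawing onto
three rays is a known device in graph drawing, see~\cite{BDDEW19}.)

\paragraph{The levels.}
Draw the incidence graph in the plane with polygonal links. Using a constant number
of bends per fork, let the three links of each fork $xv+xw$ arrive from below, with
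the link of $x$ in the middle. This is possible for both cyclic orders, as $v$ and
$w$ play the same role. Sweep the drawing by a horizontal line, from the bottom up, and
record the intersections with the line after each event. A vertex of large degree is
treated as a sequence of merges followed by a sequence of splits. Attach a pendant
path $r_0r_1r_2r_3$, by its end $r_3$, at the lowest point.

This gives non-empty ordered \emph{levels} $L_0,L_1,\dots$, with $L_t=\{r_t\}$ for
$t\leq3$, and bundles between consecutive levels, which we call \emph{doors}. Each
point of $L_t$ is joined by a single-edge door to its own copy in $L_{t+1}$,
preserving the order, except that at most one of the following happens.
\begin{itemize}
\item A new point is inserted, or up to three consecutive points get no copy.
\item One point gets two adjacent copies, or two adjacent points get a common copy.
\item (Fork.) Four consecutive points $v,x_1,x_2,w$, where $x_1,x_2$ are the two
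copies of one point $x$, are succeeded by a \emph{triple} $v',o,w'$. The doors are
\begin{equation}\label{eq:fork}
vv',\qquad x_1v'+x_1o,\qquad x_2o+x_2w',\qquad ww'.
\end{equation}
The points of a triple get no copies in the next level.
\end{itemize}
A solution must cover $o$, and it cannot contain both $x_1o$ and $x_2o$, as they would close
a cycle through $x$. So it picks either $x_1v',x_2o$ or $x_1o,x_2w'$. These two
\emph{states} correspond to the edges $xv$ and $xw$. All other changes are undone by
contracting single edges. Thus we have a system with the value $\tau(\Phi)$. It has
polynomially many points, say $n$, and $n-1$ doors.

Order the points by level and, within a level, by position. Cut this sequence into
\emph{groups}, which are the triples and the remaining single points. The $g$-th group gets the
\emph{height} $\eta=10^g$; in a triple the heights are $10^g$, $10^g+1$ and $10^g+2$.

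\paragraph{The tracks.}
Let $d_0=(1,0)$, $d_1=(0,1)$ and $d_2=(-1,-1)$, with indices modulo $3$. Place
$x\in L_t$ at $d_t/(1-\varepsilon\eta(x))$, where $\varepsilon=10^{-n-C}$ for a
large constant $C$. The points on the ray of $d_s$ form \emph{track} $s$. The cone
between $d_s$ and $d_{s+1}$ is \emph{sector} $s$, and its \emph{midline} is the ray
of $d_s+2d_{s+1}$. We say that the point $(d_s+2d_{s+1})/(3-\varepsilon t)$ of the
midline has height $t$.

The segment from $x$ on track $s$ to $x'$ on track $s+1$ meets the midline at the
integer height $\eta(x)+2\eta(x')$. The \emph{interval} of a door is the smallest
interval containing these heights for its one or two edges. It contains the height
of no other segment between the two tracks. Indeed, the numbers
$10^g+2\cdot10^{g'}$ are distinct multiples of $10$ for distinct pairs of groups, the
offsets inside groups add at most $6$, and a door joins a one-point group to one
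point or to two consecutive points of a triple.

Edges of doors do not cross each other. The first (innermost) door of sector $s\in\{0,1,2\}$
is the single edge $e_s=r_sr_{s+1}$.

\paragraph{The clouds.}
Let $k$ be a positive integer and let $p>k$ be a prime. Let
$[t_0^-,t_0^+],\dots,[t_l^-,t_l^+]$ be the intervals of the doors of a sector, in
increasing order. For each $i\in\{0,\dots,l\}$ we put two \emph{clouds} on the
midline. The first has its heights in $t_i^++(0.2,0.3)$. The second has its heights in
$t_{i+1}^--(0.2,0.3)$, or in $t_l^++(0.4,0.5)$ if $i=l$. For even $i$ both clouds
are \emph{negative} and have $p-k$ points each. For odd $i$ both are \emph{positive} and
have $p+k$ points each.

Each midline gets one more point $h_s$. For $I\subseteq\{0,1,2\}$ we put $h_s$ at height
$t_0^--0.1$ (inside $e_s$) if $s\in I$, and at height $t_0^++0.1$ (outside $e_s$)
otherwise.

All points are close to the three corners $d_s$ of a triangle or to the three points
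$(d_s+2d_{s+1})/3$ on its sides. No two of the six rays are parallel, and no point
on a midline has integer height. Hence three points are collinear only if they are
on the same ray. Finally we bend each ray: if $d$ is its direction vector, the point
$\sigma d$ moves to $\sigma d+\delta\sigma^2d^\perp$. For a sufficiently small
$\delta=2^{-\poly(n,p)}$ no non-zero orientation of a triple changes. We obtain a set
$P_I$ in general position, computable in time $\poly(n,p)$.

We first use the points $h_s$ to separate the three midlines from each other.
(Comparing point sets that differ by the motion of a point across a segment is a
familiar technique, see, e.\,g.,~\cite{PWW20}.) Let $\st^*(P_I)$ be the number of
crossing-free spanning trees that contain $e_0$, $e_1$ and $e_2$.

\begin{claim}\label{clm:inner}
$\sum_I(-1)^{|I|}\st(P_I)=\sum_I(-1)^{|I|}\st^*(P_I)$.
\end{claim}

\begin{proof}
Move $h_s$ along its arc from one of its positions to the other. The only
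collinearity that occurs is that of $h_s$ with the ends of $e_s$, and $h_s$ is then
between them. Two segments can start or stop crossing only when an end of one lies
on the other, so only crossings with $e_s$ change. Hence a tree without $e_s$ is
crossing-free for both positions of $h_s$ or for neither, and its contributions
cancel.
\end{proof}

Take a tree counted by $\st^*(P_I)$. Its \emph{skeleton} is the subgraph induced by
the tracks and the points $h_s$, $s\in I$. The skeleton edges between tracks cut the
remaining points of each midline into non-empty \emph{runs}. A run consists of $i\geq1$
whole clouds and possibly the point $h_s$. If $i_+$ of the clouds are positive and
$i_-$ are negative, then the run has $ip+j$ points, where
\begin{equation}\label{eq:j}
j=(i_+-i_-)k\qquad\mbox{(plus $1$ if the run contains $h_s$).}
\end{equation}
We now describe the ways to complete a given skeleton.
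\begin{itemize}
\item A segment from a run in sector $s$ to another midline or to the third track
crosses $e_s$. A segment from the run to a point of its own midline outside the
run crosses the skeleton too.
\item An edge at $h_s$, $s\in I$, stays in the quadrilateral $r_0r_1r_2r_3$. It could
leave only through the side $r_0r_3$, close to the corner $d_0$, and would then have
to end on track $0$. But $r_0,r_3$ are consecutive on this flat track, so a segment from $h_s$
to the track does not cross $r_0r_3$. Edges of doors and edges at runs do not enter
the quadrilateral.
\item A segment from a run to a point $x$ of an adjacent track avoids the skeleton if
and only if two conditions hold. First, $x$ lies weakly between the ends of the
skeleton edges that delimit the run (there may be no such edge on the outer side).
Second, no skeleton edge within the track passes over $x$ on the side facing the
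run. Neither condition depends on the point of the run. The points $x$ that satisfy
both are the \emph{terminals} of the run. They include the ends of the delimiting edges.
\item Among the points of a run and its terminals, the crossings are those of
Definition~\ref{def:cloud}. Edges at different runs do not cross.
\end{itemize}
So a completion consists of one chain forest for each run. Whether it gives a spanning
tree depends only on the partitions $\pi$ that the forests induce on their terminals.
A \emph{configuration} is a choice of $I$, of a skeleton, and of partitions that yield a
spanning tree. There are $2^{\poly(n)}$ configurations, and they do not depend on $p$
or $k$. Define
\begin{equation}\label{eq:V}
Z_k=\sum_{\text{configurations}}(-1)^{|I|}\prod_{\text{runs}}\vc{G_\pi}{i,j}.
\end{equation}
There are fewer than $2n$ clouds, so $i\leq 2n$ and $|j|\leq2nk$. By
Claim~\ref{clm:inner} and Lemma~\ref{lem:cong}, for every good prime $p>\poly(n,k)$,
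\begin{equation}\label{eq:oracle}
\sum_I(-1)^{|I|}\st(P_I)\equiv Z_k\mod p.
\end{equation}

We call a configuration \emph{mixed} if some run contains clouds of both signs. Let
$\Lambda$ be the product of $\lambda(k)$ over the positive clouds and of $\lambda(-k)$
over the negative clouds.

\begin{claim}\label{clm:mixed}
For $k\geq2$, the mixed configurations contribute to~\eqref{eq:V} at most
$k^{\poly(n)}(\alpha/\beta)^k\Lambda$ in absolute value.
\end{claim}

\begin{proof}
Since $\lambda(k)\lambda(-k)=(\beta/\alpha)^k$, we have
$$
\lambda\big((i_+-i_-)k\big)=\lambda(k)^{i_+}\lambda(-k)^{i_-}(\alpha/\beta)^{k\min\{i_+,i_-\}}.
$$
Also $\lambda(j+1)\leq\lambda(j)/\alpha$. Now apply Lemma~\ref{lem:upper} to each run,
using~\eqref{eq:j}, and add up over the configurations.
\end{proof}

\begin{claim}\label{clm:main}
Let $k$ be larger than a suitable absolute constant. The configurations that are not
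mixed contribute $\tau(\Phi)\,\Gamma_k$ to~\eqref{eq:V}, where $\Gamma_k$ is a rational number
computable in time $\poly(n,k)$ and $|\Gamma_k|\geq k^{-\poly(n)}\Lambda$.
\end{claim}

\begin{proof}
Take a configuration that is not mixed. Every door other than $e_0,e_1,e_2$ lies
between two clouds of opposite signs, and only its own edges pass between these
clouds. So the skeleton contains an edge of each of the $n-1$ doors. Being acyclic,
these edges form a spanning tree of the $n$ track points, that is, a solution.
Consequently there is no other edge between track points, and all partitions $\pi$
consist of singletons. Each run consists of two clouds of the same sign, and the
first run of sector $s$ also contains $h_s$ if $s\notin I$.

Conversely, for each $I$ every solution gives exactly $c_I$ such configurations.Here $c_I$ is the number of crossing-free spanning trees on
$\{r_0,\dots,r_3\}\cup\{h_s : s\in I\}$ that contain $e_0,e_1,e_2$.

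Each run has the weight $\vc{G_{a,b}}{2,j}$, where $a$ and $b$ count its terminals. We
have $a,b\leq8$, for the following reason. Any two consecutive levels are joined by
a door, so the terminals on one track come from at most two levels. Each of these
levels has at most three points without an edge in the given sector.

Next we show that the product of the weights does not depend on the solution. The
state of a fork affects only the three runs between the four doors~\eqref{eq:fork}.
Their numbers of terminals, on the levels of $x_1$ and of $o$ respectively, are
$$
(2,1),\ (2,2),\ (2,2)\quad\mbox{in the first state},\qquad
(2,2),\ (2,2),\ (2,1)\quad\mbox{in the second state}.
$$
The first and the third run are in the same sector and have the same sign, so they
just exchange their weights.

The contribution is therefore $\tau(\Phi)\,\Gamma_k$, where
\begin{equation}\label{eq:Gamma}
\Gamma_k=\Big(\prod_{\text{runs}}\vc{G_{a,b}}{2,\pm2k}\Big)\cdot
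\sum_I(-1)^{|I|}c_I\prod_{s\notin I}\mu_s.
\end{equation}
The product is taken with all forks in their first state, and $\mu_s$ is the ratio
$\vc{G_{a,b}}{2,-2k+1}/\vc{G_{a,b}}{2,-2k}$ for the first run of sector $s$. Only finitely
many fixed rational functions $G_{a,b}$ occur, so $\Gamma_k$ can be computed
from~\eqref{eq:virtual} in polynomial time.

By Lemma~\ref{lem:lower}, the first factor in~\eqref{eq:Gamma} has absolute value at least
$k^{-O(n)}\Lambda$. The same lemma gives $\mu_s\to1/\beta$, so we may assume
$|\mu_s|<1/5$. A point added to a crossing-free tree sees some vertex and can be
attached as a leaf. Thus $1\leq c_I\leq c_{\{0,1,2\}}$, and the second factor has
absolute value at least
$$
c_{\{0,1,2\}}\Big(1-\frac{3}{5}-\frac{3}{25}-\frac{1}{125}\Big)>\frac14.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
By Claims~\ref{clm:mixed} and~\ref{clm:main},
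$$
\big|Z_k/\Gamma_k-\tau(\Phi)\big|\leq k^{\poly(n)}(\alpha/\beta)^k.
$$
Since $\alpha<\beta$, we can fix $k=\poly(n)$ for which the right-hand side is less
than $1/2$. It remains to compute $Z_k$.

By Lemmas~\ref{lem:cong} and~\ref{lem:upper} there is $m=\poly(n)$ such that
$\Delta^mZ_k$ is an integer with $\poly(n)$ bits. For a sufficiently large good prime $p$,
equation~\eqref{eq:oracle} gives this integer modulo $p$ from eight calls to the
\#{\sc PST} oracle. The good primes have positive density, so the required number
of them can be found below a polynomial in $n$, by testing the candidates one by one. In
particular, all the sets $P_I$ have polynomial size. The Chinese remainder theorem yields
$Z_k$, and $\tau(\Phi)$ is the integer nearest to $Z_k/\Gamma_k$.
\end{proof}

\section{Conclusions}

Our reduction has two limitations. It uses the residues of the oracle's answers, so it
gives no information about approximate counting. Also, the coordinates of its points have
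polynomially many bits but not polynomial magnitude. This leaves the following
questions.

\begin{question}
Is there a fully polynomial randomized approximation scheme for $\st(P)$?
\end{question}

\begin{question}
Does \#{\sc PST} remain \#P-complete for point sets in an integer grid of polynomial size?
\end{question}

\end{document}
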